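\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cancel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fra}[1]{\mathfrak{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ind}{{\rm ind}}
\newcommand{\id}{{\rm id}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\Dirac}{\cancel{\partial}}
\newcommand{\tD}{\widetilde{\Dirac}_R}

\begin{document}
\title{The $LT$-equivariant Index via Bounded Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
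Write $LT$ for the loop group of the circle $T$. For a class of infinite-dimensional $LT$-manifolds, Takata constructed $KK$-cycles which stand for the descent of the Dirac operator and for the Mishchenko line bundle, and he showed that their Kasparov product is the analytic index. We give a short proof of this theorem, with the same algebras, modules and operators.

After a Fourier transform, the descended operator becomes a supersymmetric harmonic oscillator plus a Clifford multiplication. The second summand is bounded on an exhausting sequence of submodules which both summands preserve, and its compression by the Mishchenko projection is zero. The theorem then follows from the elementary theory of bounded perturbations. The proof also relaxes the summability condition in the construction to the weakest possible one.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of the $KK$-theoretical index theorem of \cite{T2}. It concerns the following spaces, which generalize Hamiltonian $LT$-spaces.

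\begin{asm}\label{setting}
The group $LT=C^\infty(S^1,T)$ acts smoothly on a manifold $\ca{M}$, and $\Phi:\ca{M}\to L\fra{t}^*$ is a smooth proper map, equivariant for the gauge action on $L\fra{t}^*$. We are given an equivariant Spinor bundle $\ca{S}$ over $\ca{M}$. We are also given a line bundle $\ca{L}$ over $\ca{M}$, equivariant for the central extension $LT^\tau$ of Section \ref{sec:setting}, on which the central $U(1)$ acts by scalars.
\end{asm}

From these data, Takata \cite{T1} built a Hilbert space $\ca{H}$ and an operator $\ca{D}$, which serve as $L^2(\ca{M},\ca{L}\otimes\ca{S})$ and its Dirac operator.

When a locally compact group $\Gamma$ acts properly and cocompactly on a finite-dimensional manifold $X$, an invariant Dirac operator has two indices in $KK(\bb{C},\Gamma\ltimes\bb{C})$. The analytic one is obtained by completing the compactly supported sections to a Hilbert module. The $KK$-theoretical one is the value of the assembly map
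$$KK_\Gamma(C_0(X),\bb{C})\xrightarrow{\ j^\Gamma\ }KK(\Gamma\ltimes C_0(X),\Gamma\ltimes\bb{C})\xrightarrow{[c]\otimes-}KK(\bb{C},\Gamma\ltimes\bb{C}),$$
where $j^\Gamma$ is the descent homomorphism and $[c]$ is the Mishchenko line bundle. The two agree \cite{Kas88,Kas16}. For $\ca{M}$, there is no Haar measure and no useful $C_0$-algebra. Takata therefore defined the objects in the second half of this composition directly. The following is his theorem \cite[Theorem 1.8]{T2}.

\begin{thm}[Main result]\label{main}
Under Assumption \ref{setting}, put $x:=(\ca{H},\ca{D})$. The constructions of \cite{T2}, recalled in Section \ref{sec:inf}, give:
\begin{itemize}
\item $C^*$-algebras $LT\ltimes C_0(\ca{M})$ and $LT\ltimes_\tau\bb{C}$;
\item an unbounded Kasparov module with class $j^{LT}_\tau(x)\in KK(LT\ltimes C_0(\ca{M}),LT\ltimes_\tau\bb{C})$;
\item a Mishchenko class $[c]\in KK(\bb{C},LT\ltimes C_0(\ca{M}))$;
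\item an unbounded Kasparov module with operator $\ca{D}$, whose class is the analytic index $\ind_{LT\ltimes_\tau\bb{C}}(x)\in KK(\bb{C},LT\ltimes_\tau\bb{C})$.
\end{itemize}
They satisfy
$$\mu^{LT}_\tau(x):=[c]\otimes_{LT\ltimes C_0(\ca{M})}j^{LT}_\tau(x)=\ind_{LT\ltimes_\tau\bb{C}}(x).$$
\end{thm}

The difficulty lies in an operator $\tD=D\otimes\id+\id\otimes\Dirac_L$. Both summands are infinite series, and they act on the same Spinor space, so they do not anticommute. In \cite{T2}, self-adjointness is obtained by finite-dimensional approximation. Local compactness of the resolvent is obtained by expanding the square of $\tD$, which requires estimates for the double series $D^2$ and energy estimates for the cross terms. The product with $[c]$ is identified by Kucerovsky's criterion \cite{Kuc}.

We need none of these steps. In the Fourier picture $D$ is a Clifford multiplication, so $\|Du\|$ is given by an exact formula, (\ref{norm}) below. We use three properties of $D$.
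\begin{itemize}
\item It is bounded on the ranges of cut-off projections which commute with both summands. This gives self-adjointness and regularity.
\item It is bounded once its $L^2$-variable is fixed. One resolvent identity then gives local compactness.
\item Its compression by the Mishchenko projection is zero, because a linear function has mean zero on a disc centered at the origin. This gives the equality of the indices.
\end{itemize}

\begin{rmks}
$(1)$ All the objects in Theorem \ref{main} are Takata's, and the second property above already appears in his treatment of commutators. The construction depends on a sequence $\sigma_n>0$, for which he assumes $\sum\sqrt{n}\sigma_n<\infty$. We assume only $\sum n\sigma_n^2<\infty$, which is necessary for $D$ to be defined (Remark \ref{sharp}).

$(2)$ The closest earlier method is van den Dungen's theory of locally bounded perturbations \cite[Sections 3 and 4]{vdD}, and $D$ is a perturbation of that kind. His general theorems rest on the local-global principle for regular operators. We do not use them, since commuting cut-off projections allow a direct argument. The two lemmas of Section \ref{sec:pre} are folklore, and the computation in Lemma \ref{osc} is the usual one for the supersymmetric oscillator (compare \cite{FHT,HKT}).

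$(3)$ Later papers \cite{T3,T4} introduce substitutes for the function algebra of $\ca{M}$, and compare further assembly maps with the analytic index. The papers \cite{Loi,LS} treat Hamiltonian loop group spaces through finite-dimensional transversals. We are not aware of an earlier simplification of the proof of Theorem \ref{main}.
\end{rmks}

Section \ref{sec:pre} shows that a Kasparov product with a projection is a compression. Section \ref{sec:fin} applies this to locally compact groups, so that the equality of the two indices need not be quoted even there. Section \ref{sec:inf} treats the infinite-dimensional factor and proves Theorem \ref{main}.

Throughout, $C^*$-algebras are separable and trivially graded, and inner products are linear in the second variable. Tensor products are graded, and $\odot$ denotes the algebraic one. We write $\bb{L}(E)$ and $\bb{K}(E)$ for the adjointable and the compact operators on a Hilbert module $E$. An operator and its closure share one symbol.

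\section{Preliminaries}\label{sec:pre}

We list the general facts that we quote, and then prove two lemmas.

\subsection{Unbounded Kasparov modules}

\begin{dfn}
An unbounded Kasparov $A$-$B$-module $(E,D)$ consists of a countably generated $\bb{Z}_2$-graded Hilbert $B$-module $E$, an even representation of $A$ on $E$, and an odd self-adjoint regular operator $D$. For all $a$ in a dense $*$-subalgebra of $A$, we require that:
\begin{itemize}
\item $a$ preserves $\dom(D)$ and $[D,a]$ is bounded;
\item $(D+i)^{-1}a\in\bb{K}(E)$.
\end{itemize}
The first condition holds as soon as $a$ preserves a core on which $[D,a]$ is bounded. The second extends to all $a\in A$ by continuity.
\end{dfn}

\begin{fact}\label{facts}
$(1)$ (\cite[Chapter 9]{Lan}) A symmetric operator $D$ on a dense subspace $\ca{E}\subseteq E$ has self-adjoint and regular closure if and only if both $(D\pm i)\ca{E}$ are dense. Here $\ca{E}$ need not be a submodule: the inverses of $D\pm i$ extend to mutually adjoint contractions, which are automatically $B$-linear.

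$(2)$ (\cite{BJ}) An unbounded Kasparov module defines a class $[E,D]\in KK(A,B)$ through $D(1+D^2)^{-1/2}$. For two such modules, $(E_1\otimes E_2,D_1\otimes\id+\id\otimes D_2)$ is an unbounded Kasparov module representing the exterior product $[E_1,D_1]\otimes_{\bb{C}}[E_2,D_2]$.

$(3)$ (\cite[Section 18]{Bla}) For a projection $p\in A$ and $y\in KK(A,B)$, the product $[p]\otimes_Ay$ is the pullback of $y$ along $\bb{C}\to A$, $1\mapsto p$. Since exterior products commute with pullbacks,
\begin{equation}\label{product}
[p_1\otimes p_2]\otimes_{A_1\otimes A_2}(y_1\otimes_{\bb{C}}y_2)=([p_1]\otimes_{A_1}y_1)\otimes_{\bb{C}}([p_2]\otimes_{A_2}y_2).
\end{equation}
\end{fact}

\subsection{Bounded perturbations and compressions}

\begin{lem}\label{pert}
Let $D$ be self-adjoint and regular, and let $K=K^*\in\bb{L}(E)$. Then $D+K$ is self-adjoint and regular, with the same cores as $D$. If $(E,D)$ is an unbounded Kasparov module and $K$ is odd, then $(E,D+K)$ is one with the same class.
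\end{lem}
\begin{proof}
For $t>\|K\|$, the operators $D+K\pm it=(1+K(D\pm it)^{-1})(D\pm it)$ are onto. Thus Fact \ref{facts} (1) applies to $(D+K)/t$. The graph norms of $D$ and $D+K$ are equivalent, so the cores agree.

In the second statement, commutators remain bounded, and
$$(D+K+i)^{-1}a=\bigl(1-(D+K+i)^{-1}K\bigr)(D+i)^{-1}a$$
is compact. The same argument on $C([0,1],E)$ shows that $t\mapsto D+tK$ is a homotopy.
\end{proof}

\begin{lem}\label{compress}
Let $(E,D)$ be an unbounded Kasparov $A$-$B$-module. Suppose that a projection $p\in A$ preserves a core $\ca{E}$, and that $[D,p]$ is bounded on $\ca{E}$. Then the closure of $pDp|_{p\ca{E}}$ makes $pE$ an unbounded Kasparov $\bb{C}$-$B$-module, and
$$[p]\otimes_A[E,D]=[pE,pDp].$$
\end{lem}
\begin{proof}
The operator $K:=[[D,p],p]$ is bounded, odd and self-adjoint, and
$$D-K=pDp+(1-p)D(1-p)\quad\text{on }\ca{E}.$$
By Lemma \ref{pert}, we may replace $D$ with $D-K$. The pullback along $1\mapsto p$ then splits over $pE\oplus(1-p)E$. The first summand is $(pE,pDp)$. The second is degenerate, because $\bb{C}$ acts on it by zero.
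\end{proof}

\section{Finite-dimensional case}\label{sec:fin}

This section handles the finite-dimensional factor of $\ca{M}$. The result is due to Kasparov \cite{Kas16}. The isometry $V$ in its proof is the standard tool for comparing the two indices; see also \cite{MV}.

Let $\Gamma$ be an abelian Lie group, and $G=\Gamma^\tau$ a central extension of it by $U(1)$. Being nilpotent, $G$ is amenable and unimodular. We normalize its Haar measure so that $U(1)$ has mass one. A function $\phi$ on $G$ is {\bf at level $m$} if $\phi(zg)=z^m\phi(g)$ for $z\in U(1)$; functions on $\Gamma$ are identified with those at level $0$. The functions at level $1$ in $C_c(G)$ complete to a direct summand $\Gamma\ltimes_\tau\bb{C}$ of $C^*(G)$.

Let $\Gamma$ act isometrically, properly and cocompactly on a Riemannian manifold $X$. Let $W\to X$ be a graded $G$-equivariant Clifford bundle on which $z\in U(1)$ acts as the scalar $z$, and let $D_X$ be an invariant Dirac operator on $W$. Since $X$ is complete, $D_X$ is essentially self-adjoint on $C_c^\infty(X,W)$, and $(D_X+i)^{-1}f$ is compact for $f\in C_0(X)$ \cite[Chapter 10]{HR}.

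\subsection{The descended cycle}

Let $\ca{E}_X$ consist of the maps $\phi:G\to C_c^\infty(X,W)$ at level $1$ which are smooth and compactly supported on $G\times X$. For $a\in C_c^\infty(\Gamma\times X)$, and $b\in C_c^\infty(G)$ at level $1$, the formulas of descent are
\begin{align*}
(a\phi)(g)&=\int_Ga(k)\,k.\phi(k^{-1}g)\,dk, & (\phi b)(g)&=\int_G\phi(gk)\,b(k^{-1})\,dk,\\
\ip{\phi}{\psi}(g)&=\int_G\ip{\phi(k)}{\psi(kg)}_{L^2}\,dk, & (\widetilde{D}_X\phi)(g)&=D_X(\phi(g)).
\end{align*}
The completion is $E_X=L^2(X,W)\otimes(\Gamma\ltimes_\tau\bb{C})$. On it, $\widetilde{D}_X=D_X\otimes\id$ and $a=\int a(k)k\otimes\lambda_k\,dk$, where $\lambda$ denotes left translation.

\begin{lem}\label{descent}
$(E_X,\widetilde{D}_X)$ is an unbounded Kasparov $(\Gamma\ltimes C_0(X))$-$(\Gamma\ltimes_\tau\bb{C})$-module. Each $a\in C_c^\infty(\Gamma\times X)$ preserves the core $\ca{E}_X$ and has bounded commutator with $\widetilde{D}_X$.
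\end{lem}
\begin{proof}
The operator is symmetric on $\ca{E}_X$, and $\widetilde{D}_X\pm i$ have dense range because $D_X\pm i$ do. The formula for $a\phi$ shows that $a$ preserves $\ca{E}_X$. Moreover,
$$[\widetilde{D}_X,a]=\int[D_X,a(k)]k\otimes\lambda_k\,dk,\qquad
(\widetilde{D}_X+i)^{-1}a=\int(D_X+i)^{-1}a(k)k\otimes\lambda_k\,dk.$$
The first integral is bounded. In the second, the coefficient of $\lambda_k$ belongs to $C_c(G,\bb{K}(L^2(X,W)))$. Hence that integral lies in $\bb{K}(L^2(X,W))\otimes(\Gamma\ltimes_\tau\bb{C})=\bb{K}(E_X)$.
\end{proof}

\subsection{The Mishchenko line bundle and the two indices}

Choose a nonnegative $h\in C_c^\infty(X)$ with $\int_G(g.h)^2dg=1$, so that $h^2$ is a cut-off function. The Mishchenko line bundle is the class of the projection $p_X(g):=h\cdot g.h$ in $C_c^\infty(\Gamma\times X)$.

The analytic index is defined by $D_X$ on the completion $I_X$ of $C_c^\infty(X,W)$ for the operations
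$$\ip{s}{s'}(g)=\ip{s}{g.s'}_{L^2},\qquad sb=\int_G(k.s)\,b(k^{-1})\,dk.$$

\begin{pro}\label{finite}
$(I_X,D_X)$ is an unbounded Kasparov $\bb{C}$-$(\Gamma\ltimes_\tau\bb{C})$-module, and $[p_X]\otimes_{\Gamma\ltimes C_0(X)}[E_X,\widetilde{D}_X]=[I_X,D_X]$.
\end{pro}
\begin{proof}
By properness, we can define $V:C_c^\infty(X,W)\to\ca{E}_X$ and $V':\ca{E}_X\to C_c^\infty(X,W)$ by
$$(Vs)(g):=h\cdot g.s,\qquad V'\phi:=\int k^{-1}.(h\phi(k))\,dk.$$
Put $h_k:=k^{-1}.h$. From $\int h_k^2\,dk=1$ we get $V'V=\id$ and $\ip{Vs}{Vs'}=\ip{s}{s'}$, and the definitions give $V(sb)=(Vs)b$. The substitution $l=gk^{-1}$ gives
$$(VV'\phi)(g)=\int h\cdot(l.h)\cdot l.\phi(l^{-1}g)\,dl=(p_X\phi)(g).$$
Thus $V$ extends to a unitary $I_X\to p_XE_X$ which maps $C_c^\infty(X,W)$ onto $p_X\ca{E}_X$. Since $D_X$ is invariant and of first order,
$$V'\widetilde{D}_XVs=\int h_kD_X(h_ks)\,dk=\int\Bigl(h_k^2D_Xs+\frac12[D_X,h_k^2]s\Bigr)dk=D_Xs.$$
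Therefore $p_X\widetilde{D}_Xp_XV=VD_X$, and Lemma \ref{compress} applies.
\end{proof}

\begin{rmk}[{\cite[Section 3]{T2}}]\label{model}
The case $X=\Gamma=\bb{R}^{2m}$ explains the names of the objects in the next section; no proof depends on it. Take as sections of $W$ the Spinor-valued functions on $G$ at level $-1$, and $D_X=\sum dR_{Z_j}\otimes\gamma(Z_j)$. Here $Z_j$ is an orthonormal basis, $\gamma$ is the Clifford multiplication, and $R$, $L$ denote the regular representations. The substitution
$$\phi(g)(y)=v(y)\,b(y^{-1}g)\,s\qquad(y,g\in G)$$
preserves inner products by left invariance. It identifies $E_X$ with $L^2(\Gamma)\otimes S_\Gamma\otimes(\Gamma\ltimes_\tau\bb{C})$, where $S_\Gamma$ is the Spinor space. Translating $y$ and $g$ together does not change $y^{-1}g$. Hence $\Gamma\ltimes C_0(\Gamma)=\bb{K}(L^2(\Gamma))$ acts on $v$ alone, and $p_X$ is the rank one projection $v\mapsto h\ip{h}{v}$. By the Leibniz rule, $\widetilde{D}_X$ becomes
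$$\sum dR_{Z_j}\otimes\gamma(Z_j)\otimes\id+\sum\id\otimes\gamma(Z_j)\otimes dL_{Z_j}.$$
\end{rmk}

\section{Infinite-dimensional case}\label{sec:inf}

\subsection{The setting and the factorization}\label{sec:setting}

We first recall the decomposition on which the definition of $x$ rests \cite{T1,T2}. We have $LT=\Gamma\times U$, where $\Gamma=T\times\Pi_T$, $\Pi_T\cong\bb{Z}$ records the winding number, and
$$U=\Omega T_0\cong\Bigl\{f\in C^\infty(S^1,\fra{t})\Bigm|\int f\,d\theta=0\Bigr\}.$$
The cocycle $\tau$ is a product of two cocycles. On $\Gamma$ it is $((t_1,n_1),(t_2,n_2))\mapsto t_2^{\kappa n_1}$, for a fixed integer $\kappa\neq0$. On $U$ it is the Heisenberg cocycle of the form $\int f_1\,df_2$.

Each element of $L\fra{t}^*$ is uniquely the sum of a constant and some $df$ with $f\in U$. Hence the action identifies $\ca{M}$ with $X\times U$, where $X:=\Phi^{-1}(\fra{t})$. It also identifies $\ca{L}$ with $\ca{L}|_X\boxtimes(U^\tau\times_{U(1)}\bb{C})$. The map $X\to\fra{t}$ is proper, and $\Pi_T$ acts on $\fra{t}$ as a lattice. So $X$ is finite-dimensional, and $\Gamma$ acts on it properly and cocompactly.

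As in those papers, $\ca{S}$ means the product of a graded equivariant Spinor bundle $S_X$ on $X$ with the Spinor space $S$ of $U$ defined below. Section \ref{sec:fin} applies to $W:=\ca{L}|_X\otimes S_X$, and we keep its notation. It remains to study $U$.

\subsection{The virtual $K$-homology class and the operator $\Dirac_L$}

Let $F$ be the completion of $F_\fin:=\bb{C}[z_1,z_2,\dots]$, in which monomials are orthogonal and $\|z_1^{k_1}z_2^{k_2}\cdots\|^2=k_1!k_2!\cdots$. It carries the positive energy representation $\rho$ of $U^\tau$, and is written $L^2(\bb{R}^\infty)$ in \cite{T2}. Its dual $F^*$ is the completion of $F^*_\fin:=\bb{C}[\overline{z}_1,\overline{z}_2,\dots]$. On $F^*_\fin$ put $\alpha_n:=\partial/\partial\overline{z}_n$, so that $\alpha_n^*$ is the multiplication by $\overline{z}_n$.

Let $S$ be the completion of the exterior algebra $S_\fin$ on orthonormal vectors $\overline{z}_1,\overline{z}_2,\dots$, graded by parity, and put $\epsilon_n:=\overline{z}_n\wedge$. In the notation of \cite{T2},
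$$d\rho^*(z_n)=-\alpha_n,\quad d\rho^*(\overline{z}_n)=\alpha_n^*,\quad\gamma(\overline{z}_n)=\sqrt2\,\epsilon_n,\quad\gamma(z_n)=-\sqrt2\,\epsilon_n^*.$$
On $S_\fin\odot F^*_\fin$, define the odd symmetric operator
$$Q:=-\sum_n\sqrt{2n}\,q_n,\qquad q_n:=\epsilon_n\otimes\alpha_n+\epsilon_n^*\otimes\alpha_n^*.$$
The sum is finite on each monomial, because $q_n$ kills the monomials in which the index $n$ does not occur.

\begin{dfn}[\cite{T1,T2}]
$(1)$ Let $\Dirac_R$ be the operator on $F_\fin\odot F^*_\fin\odot S_\fin$ which acts as $Q$ on the last two factors. The pair $x$ is
$$\ca{H}:=L^2(X,W)\otimes(F\otimes F^*\otimes S),\qquad\ca{D}:=D_X\otimes\id+\id\otimes\Dirac_R.$$

$(2)$ Put $U\ltimes_\tau\bb{C}:=\bb{K}(F^*)$ and $U\ltimes_{-\tau}\bb{C}:=\bb{K}(F)$. They contain $F^*_\fin\odot F_\fin$ and $F_\fin\odot F^*_\fin$, respectively, as dense spaces of finite rank operators.

$(3)$ Let $E_0$ be the Hilbert module $S\otimes(U\ltimes_\tau\bb{C})$. On its dense subspace $\ca{E}_0:=S_\fin\odot F^*_\fin\odot F_\fin$, put $\Dirac_L:=Q\otimes\id$.
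\end{dfn}

\begin{lem}\label{osc}
The operator $\Dirac_L$ is symmetric. The operators $\Dirac_L\pm i$ are bijections of $\ca{E}_0$, and their inverses extend to elements of $\bb{K}(E_0)$.
\end{lem}
\begin{proof}
Distinct $q_n$ anticommute, and $q_n^2=\epsilon_n\epsilon_n^*\otimes\id+\id\otimes\alpha_n^*\alpha_n$ counts the occurrences of the index $n$ in a monomial. So $Q^2=\sum2nq_n^2$ multiplies each monomial by twice the sum of its indices. Its eigenspaces are finite-dimensional and preserved by $Q$. Consequently $S_\fin\odot F^*_\fin$ is spanned by orthonormal eigenvectors of $Q$, whose eigenvalues tend to infinity in modulus. Thus $Q\pm i$ are bijections of this space, with compact inverses.

Now $E_0=\bb{K}(F^*,S\otimes F^*)$ with $\ip{\psi}{\psi'}=\psi^*\psi'$, and $\bb{K}(E_0)=\bb{K}(S\otimes F^*)$ acts by composition. Since $\Dirac_L$ is composition with $Q$, the lemma follows.
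\end{proof}

\subsection{The Hilbert space ``$L^2(\Omega T_0)$'' and the operator $D$}

Fix positive numbers $\sigma_n$ such that
\begin{equation}\label{sigma}
C^2:=\sum_nn\sigma_n^2<\infty.
\end{equation}

\begin{dfn}[\cite{T2}, in the Fourier picture]
Let $\chi_n\in L^2(\bb{C})$ be the indicator function of the disc $|\zeta|\leq\sigma_n$, scaled to have norm one. Define
$$H:=\varinjlim L^2(\bb{C}^m)\ \text{ along }\ f\mapsto f\otimes\chi_{m+1},\qquad\Xi:=\chi_1\otimes\chi_2\otimes\cdots\in H.$$
Let $H_\fin$ consist of the functions, at any finite stage, which remain in $L^2$ after multiplication by every polynomial in the coordinates $\zeta_n$ and $\overline{\zeta}_n$. These coordinates act on $H_\fin$ by multiplication, computed at a stage $m\geq n$. Put
$$U\ltimes C_0(U):=\varinjlim\bb{K}(L^2(\bb{C}^m))=\bb{K}(H).$$
Finally, on $H_\fin\odot S_\fin$, put
$$D:=\sum_n\sqrt{n}\,d_n,\qquad d_n:=\zeta_n\otimes\epsilon_n+\overline{\zeta}_n\otimes\epsilon_n^*.$$
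\end{dfn}

\begin{rmk}
The space $L^2(\Omega T_0)$ of \cite{T2} is the limit along the Fourier transforms of the $\chi_n$. So the Fourier transform identifies it with $H$, and its subspace $L^2_\infty(\Omega T_0)$ with $H_\fin$. Let $(\xi_n,\eta_n)$ be dual to the coordinates $(x_n,y_n)$ used there, and put $\zeta_n=-i(\xi_n+i\eta_n)$. Then $dR_{z_n}=(\partial_{x_n}+i\partial_{y_n})/\sqrt2$ becomes $\zeta_n/\sqrt2$, and $dR_{\overline{z}_n}$ becomes $-\overline{\zeta}_n/\sqrt2$. Hence our $D$ is exactly Takata's operator $\sum\sqrt{n}\bigl(dR_{z_n}\otimes\gamma(\overline{z}_n)+dR_{\overline{z}_n}\otimes\gamma(z_n)\bigr)$.
\end{rmk}

We now introduce the cut-offs. For an integer $k\geq1$, let $e_k$ act on $L^2(\bb{C}^m)$ as the indicator function of the polydisc
$$\{\,|\zeta_n|\leq k\sigma_n\text{ for all }n\leq m\,\}.$$
This is compatible with the inductive system, because $\chi_n$ is supported in $|\zeta|\leq\sigma_n$. So $e_k$ is a projection on $H$. It preserves $H_\fin$ and commutes with all $\zeta_n$ and $\overline{\zeta}_n$. Moreover $e_k\to\id$ strongly, since this holds at each finite stage.

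\begin{lem}\label{key}
The series $D$ converges on $H_\fin\odot S_\fin$ and defines an odd symmetric operator with the following properties.
\begin{itemize}
\item[$(1)$] Its restriction to $e_kH_\fin\odot S_\fin$ extends to a bounded self-adjoint operator on $e_kH\otimes S$.
\item[$(2)$] For $v\in H_\fin$, the map $s\mapsto D(v\otimes s)$ extends to a bounded operator $S\to H\otimes S$.
\item[$(3)$] $D(\Xi\otimes s)$ is orthogonal to $\Xi\otimes S$ for all $s\in S_\fin$.
\end{itemize}
\end{lem}
\begin{proof}
The $d_n$ are odd and symmetric, distinct ones anticommute, and $d_n^2=|\zeta_n|^2$. So for any finite set $J$ of indices and $u\in H_\fin\odot S_\fin$,
\begin{equation}\label{norm}
\Bigl\|\sum_{n\in J}\sqrt{n}\,d_nu\Bigr\|^2=\sum_{n\in J}n\|\zeta_nu\|^2.
\end{equation}
If $v\in H_\fin$ comes from stage $m$, then $\|\zeta_nv\|\leq\sigma_n\|v\|$ for $n>m$. Hence $\sum n\|\zeta_nv\|^2<\infty$, and (\ref{norm}) with $u=v\otimes s$ gives both the convergence and $(2)$.

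Each $d_n$ preserves $e_kH_\fin\odot S_\fin$, and $\|\zeta_nu\|\leq k\sigma_n\|u\|$ on this space for every $n$. So $\|Du\|\leq kC\|u\|$ there, which gives $(1)$.

Finally, $\ip{\Xi}{\zeta_n\Xi}$ and $\ip{\Xi}{\overline{\zeta}_n\Xi}$ are the means of $\zeta$ and $\overline{\zeta}$ over a disc centered at $0$. They vanish, which gives $(3)$.
\end{proof}

\begin{rmk}\label{sharp}
Since $\|\zeta_n\Xi\|^2=\sigma_n^2/2$, formula (\ref{norm}) shows that the series $D(\Xi\otimes1)$ diverges whenever (\ref{sigma}) fails.
\end{rmk}

\subsection{The descended cycle for $\Omega T_0$}

In accordance with Remark \ref{model}, put
$$E:=H\otimes E_0,\qquad\ca{E}:=H_\fin\odot\ca{E}_0,\qquad\tD:=D\otimes\id+\id\otimes\Dirac_L\ \text{ on }\ca{E}.$$
Here $D$ acts on the first two factors of $H\otimes S\otimes(U\ltimes_\tau\bb{C})$, and $\Dirac_L$ on the last two. The algebra $U\ltimes C_0(U)=\bb{K}(H)$ acts on the first.

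\begin{thm}\label{cycle}
The closure of $\tD$ is self-adjoint and regular, and $(E,\tD)$ is an unbounded Kasparov $(U\ltimes C_0(U))$-$(U\ltimes_\tau\bb{C})$-module.
\end{thm}
\begin{proof}
The operator is odd and symmetric on $\ca{E}$.

\medskip\noindent
\underline{Self-adjointness and regularity:} The subspace $\ca{E}_k:=e_kH_\fin\odot\ca{E}_0$ of $\ca{E}$ is dense in the Hilbert module $e_kH\otimes E_0$. By Lemma \ref{osc}, $\id\otimes\Dirac_L\pm i$ map $\ca{E}_k$ onto itself. So $\id\otimes\Dirac_L$ is self-adjoint and regular on this module, with core $\ca{E}_k$. By Lemma \ref{key} (1), $D\otimes\id$ is a bounded self-adjoint operator on the same module. Lemma \ref{pert} now shows that $(\tD\pm i)\ca{E}_k$ are dense in $e_kH\otimes E_0$. Since $e_k\to\id$ strongly, $(\tD\pm i)\ca{E}$ are dense in $E$, and Fact \ref{facts} (1) applies.

\medskip\noindent
\underline{Bounded commutators:} For $v\in H_\fin$, define $t_v:E_0\to E$ by $t_v\psi:=v\otimes\psi$. By Lemma \ref{key} (2), $r_v:=(D\otimes\id)t_v$ is a bounded Hilbert space operator tensored with the identity, so it is adjointable. On $\ca{E}_0$ we have
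\begin{equation}\label{intertwine}
\tD\,t_v=t_v\Dirac_L+r_v.
\end{equation}
The rank one operators $a=t_vt_w^*$, for $v,w\in H_\fin$, span a dense $*$-subalgebra of $\bb{K}(H)$. They preserve $\ca{E}$ and commute with $\id\otimes\Dirac_L$. As $D$ is symmetric,
$$[\tD,a]=r_vt_w^*-t_vr_w^*\quad\text{on }\ca{E},$$
which is bounded.

\medskip\noindent
\underline{Local compactness:} Add $it_v$ to both sides of (\ref{intertwine}), and multiply by the two resolvents. This gives
$$(\tD+i)^{-1}t_v=\bigl(t_v-(\tD+i)^{-1}r_v\bigr)(\Dirac_L+i)^{-1}$$
on $\ca{E}_0$, and hence on $E_0$. The last factor is compact by Lemma \ref{osc}. Therefore $(\tD+i)^{-1}t_vt_w^*\in\bb{K}(E)$.
\end{proof}

\subsection{The Mishchenko line bundle and the comparison of the indices}

The Mishchenko line bundle for $U$ is the class of the rank one projection $P_\Xi=t_\Xi t_\Xi^*$. The analytic index for $U$ is defined by $\Dirac_R$ on $I_U:=(U\ltimes_{-\tau}\bb{C})\otimes S$. Following \cite{T2}, we make $U\ltimes_{-\tau}\bb{C}=\bb{K}(F)$ a Hilbert $\bb{K}(F^*)$-module by means of the transpose:
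$$f\cdot b:={}^tb\circ f,\qquad\ip{f_1}{f_2}:={}^t(f_2\circ f_1^*).$$

\begin{thm}\label{infinite}
$(I_U,\Dirac_R)$ is an unbounded Kasparov $\bb{C}$-$(U\ltimes_\tau\bb{C})$-module, and
$$[P_\Xi]\otimes_{U\ltimes C_0(U)}[E,\tD]=[E_0,\Dirac_L]=[I_U,\Dirac_R].$$
\end{thm}
\begin{proof}
By the preceding proof, Lemma \ref{compress} applies to $P_\Xi$ and the core $\ca{E}$. The map $t_\Xi$ is a unitary from $E_0$ onto $P_\Xi E$, and it takes $\ca{E}_0$ onto $P_\Xi\ca{E}$. Lemma \ref{key} (3) says that $t_\Xi^*r_\Xi=0$. So (\ref{intertwine}) gives $t_\Xi^*\tD\,t_\Xi=\Dirac_L$, which proves the first equality.

The map $f\otimes s\mapsto s\otimes{}^tf$ is an even unitary $I_U\to E_0$, because ${}^t(f\cdot b)={}^tf\circ b$ and $\ip{f_1}{f_2}=({}^tf_1)^*\circ{}^tf_2$. On $F_\fin\odot F^*_\fin\odot S_\fin$ it reverses the order of the factors, so it takes $\Dirac_R$ to $\Dirac_L$. This proves the remaining statements.
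\end{proof}

It remains to put the two factors together.

\begin{proof}[Proof of Theorem \ref{main}]
The objects for $LT=\Gamma\times U$ acting on $\ca{M}=X\times U$ are the products of those for the two factors:
\begin{align*}
LT\ltimes C_0(\ca{M})&:=(\Gamma\ltimes C_0(X))\otimes(U\ltimes C_0(U)),\\
LT\ltimes_\tau\bb{C}&:=(\Gamma\ltimes_\tau\bb{C})\otimes(U\ltimes_\tau\bb{C}),\\
j^{LT}_\tau(x)&:=[E_X\otimes E,\ \widetilde{D}_X\otimes\id+\id\otimes\tD],\\
[c]&:=[p_X\otimes P_\Xi],\\
\ind_{LT\ltimes_\tau\bb{C}}(x)&:=[I_X\otimes I_U,\ \ca{D}].
\end{align*}
The factors of the two cycles are unbounded Kasparov modules, by Lemma \ref{descent}, Proposition \ref{finite}, and Theorems \ref{cycle} and \ref{infinite}. By Fact \ref{facts} (2), so are the cycles themselves, and they represent the exterior products of their factors. Now (\ref{product}), Proposition \ref{finite} and Theorem \ref{infinite} give
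\begin{align*}
\mu^{LT}_\tau(x)&=\bigl([p_X]\otimes_{\Gamma\ltimes C_0(X)}[E_X,\widetilde{D}_X]\bigr)\otimes_{\bb{C}}\bigl([P_\Xi]\otimes_{U\ltimes C_0(U)}[E,\tD]\bigr)\\
&=[I_X,D_X]\otimes_{\bb{C}}[I_U,\Dirac_R]=\ind_{LT\ltimes_\tau\bb{C}}(x).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{Kas88}

\bibitem[BJ]{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983), 875--878.

\bibitem[Bla]{Bla} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[vdD]{vdD} K. van den Dungen, \emph{Locally bounded perturbations and (odd) unbounded $KK$-theory}, J. Noncommut. Geom. 12 (2018); arXiv:1608.02506.

\bibitem[FHT]{FHT} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted $K$-theory II}, J. Amer. Math. Soc. 26 (2013), 595--644.

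\bibitem[HKT]{HKT} N. Higson, G. Kasparov and J. Trout, \emph{A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. 135 (1998), 1--40.

\bibitem[HR]{HR} N. Higson and J. Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem[Kas88]{Kas88} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem[Kas16]{Kas16} G. Kasparov, \emph{Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory}, J. Noncommut. Geom. 10 (2016), 1303--1378.

\bibitem[Kuc]{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory 11 (1997), 17--34.

\bibitem[Lan]{Lan} E. C. Lance, \emph{Hilbert $C^*$-Modules}, London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem[Loi]{Loi} Y. Loizides, \emph{Geometric $K$-homology and the Freed--Hopkins--Teleman theorem}, arXiv:1804.05213.

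\bibitem[LS]{LS} Y. Loizides and Y. Song, \emph{Quantization of Hamiltonian loop group spaces}, Math. Ann. 374 (2019), 681--722.

\bibitem[MV]{MV} G. Mislin and A. Valette, \emph{Proper Group Actions and the Baum--Connes Conjecture}, with an appendix by D. Kucerovsky, Birkh\"auser, 2003.

\bibitem[T1]{T1} D. Takata, \emph{An analytic $LT$-equivariant index and noncommutative geometry}, J. Noncommut. Geom. 13 (2019); arXiv:1701.06055.

\bibitem[T2]{T2} D. Takata, \emph{$LT$-equivariant index from the viewpoint of $KK$-theory}, arXiv:1709.06205.

\bibitem[T3]{T3} D. Takata, \emph{An infinite-dimensional index theorem and the Higson--Kasparov--Trout algebra}, Ann. $K$-Theory 7 (2022), 1--76.

\bibitem[T4]{T4} D. Takata, \emph{Topological aspects of the equivariant index theory of infinite-dimensional $LT$-manifolds}, arXiv:2007.08899.

\end{thebibliography}

\end{document}
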